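\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[The largest minimum rank of a sign pattern]{On the Alon--Frankl--R\"odl bound\\ for the minimum rank of a sign pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Frankl and R\"odl showed in 1985 that every $m\times n$ pattern of signs with $\log m=o(n)$ is realised by a real matrix of rank at most $(\frac12+o(1))n$. We determine when this bound is asymptotically attained: for $m\ge n$, precisely when $m/n\to\infty$. For square patterns we lower the bound to $(\frac13+o(1))n$, and we show that some of them need rank greater than $n/10$.
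\end{abstract}

\section{Introduction}

Let $S=(s_{ij})$ be an $m\times n$ \emph{sign pattern}, which in this paper is a matrix with all entries in $\{1,-1\}$. A real matrix $A=(a_{ij})$ \emph{realises} $S$ if $s_{ij}a_{ij}>0$ for all $i,j$. We study the minimum rank, or sign rank,
\[\mr(S)=\min\{\rank A\colon A\text{ realises }S\}\]
and its largest possible value
\[d(m,n)=\max\{\mr(S)\colon S\in\{1,-1\}^{m\times n}\}.\]
Since $d(m,n)=d(n,m)$, we assume throughout that $m\ge n$. The parameter $\mr(S)$ is the signed counterpart of the minimum rank of a graph~\cite{FH}. It also governs unbounded-error communication complexity~\cite{PS} and the dimension needed to represent a set system by half-spaces; see~\cite{AMY,For} for an overview. The basic estimates for $d(m,n)$ are the following.

\begin{theorem}[Alon, Frankl and R\"odl~\cite{AFR}]\label{thm:AFR}
If $\log m=o(n)$, then
\begin{equation}\label{eq:AFR}
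d(m,n)\le\left(\tfrac12+o(1)\right)n,
\end{equation}
with equality if in addition $m/n^2\to\infty$. For square patterns, $d(n,n)\ge n/32$.
\end{theorem}

Warren's bound~\cite{War} on the number of sign sequences of polynomials raises the constant $1/32$ to about $0.068$. We know of no improvement of the constant $1/2$ for square patterns, and the size of $d(n,n)$ is among the open problems listed by Bhangale and Kopparty~\cite{BK}. In particular, Theorem~\ref{thm:AFR} leaves the following question open.

\begin{question}\label{question}
For which $m\ge n$ is the bound~\eqref{eq:AFR} asymptotically attained? Is it attained for $m=n$?
\end{question}

We answer this question completely.

\begin{theorem}\label{thm:threshold}
Let $m=m(n)\ge n$ with $\log m=o(n)$. Then $d(m,n)=(\frac12+o(1))n$ if and only if $m/n\to\infty$.
\end{theorem}

In the square case we improve both bounds.

\begin{theorem}\label{thm:square}
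We have $n/10<d(n,n)\le(\frac13+o(1))n$.
\end{theorem}

The exact asymptotics of $d(n,n)$ are not determined here.

One step of our proof resembles a construction that Levene, Oblak and \v Smigoc~\cite{LOS} used to find matrices with two distinct eigenvalues and a given graph. They prescribe a small off-diagonal block at will, and keep the spectrum fixed by second-order changes to the diagonal blocks. We keep the rank fixed in the same way. This lets us add a matrix with a prescribed row space to a matrix with a prescribed column space, and pay for only one of them. The proof of~\eqref{eq:AFR} uses a prescribed row space alone, and the column space provides the saving.

The rest of this introduction contains notation and known results. In Section~\ref{sec:constructions} we develop two constructions, and in Section~\ref{sec:upper} we combine them to bound $d(m,n)$ from above when $m=O(n)$. In Section~\ref{sec:count} we count patterns of small minimum rank. In Section~\ref{sec:question} we deduce Theorems~\ref{thm:threshold} and~\ref{thm:square}, and give an application to communication complexity (Corollary~\ref{cor:comm}).

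\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $e_a$ for a standard basis vector, $\one$ for a vector of ones and $\|C\|$ for the spectral norm. Logarithms are natural. A real matrix $A$ \emph{conforms} to $S$ if $s_{ij}a_{ij}\ge0$ for all $i,j$. A \emph{sign change} in a sequence of signs is a pair of consecutive terms that differ.

Permuting the columns of $S$, or multiplying some of them by $-1$, does not change $\mr(S)$. Adding a row or a column increases $\mr(S)$ by at most one.

\subsection{Preliminaries}

The bound~\eqref{eq:AFR} rests on the following observation from~\cite{AFR}, which we will also need.

\begin{lemma}\label{lem:changes}
Let $J\subseteq[k]$. If a sequence of signs $(s_j)_{j\in J}$ has fewer than $\ell$ sign changes, then there is a real polynomial $f$ of degree less than $\ell$ with $s_jf(j)>0$ for all $j\in J$.
\end{lemma}

Indeed, one places a simple root at each sign change. If the columns of $S$ are multiplied by independent random signs, then the number of sign changes in each row is binomial with parameters $n-1$ and $\frac12$. Hoeffding's inequality and Lemma~\ref{lem:changes} therefore give $d(m,n)\le n/2+\sqrt{n\log m}+1$, and hence~\eqref{eq:AFR}.

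We use Ramsey's theorem for hypergraphs, Sard's theorem, and the inequalities of Hoeffding and Azuma~\cite{AS} in their standard forms. We also need the multihomogeneous B\'ezout theorem.

\begin{theorem}[{\cite{MS}}]\label{thm:bezout}
Consider $M$ polynomial equations in $M$ complex variables, where the variables are divided into sets of sizes $M_1,\dots,M_s$. Suppose that the $i$th equation has degree at most $d_{ij}$ in the $j$th set. Then the number of isolated solutions is at most the coefficient of $\xi_1^{M_1}\cdots\xi_s^{M_s}$ in $\prod_{i=1}^M\sum_{j=1}^s d_{ij}\xi_j$.
\end{theorem}

\section{Constructions}\label{sec:constructions}

For an $r\times N$ matrix $C$ with $\|C\|<1$, let
\[
M(C)=\begin{pmatrix}\sqrt{I_r-CC^T}&C\\ C^T&-\sqrt{I_N-C^TC}\end{pmatrix}.
\]
This is the symmetric form of the Halmos dilation~\cite{Hal} used in~\cite[Section~2]{LOS}. It satisfies $M(C)^2=I$. Its trace is $r-N$, because $CC^T$ and $C^TC$ have the same nonzero eigenvalues. Hence $\frac12(I+M(C))$ is a projection of rank $r$, whatever the block $C$ may be.

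\begin{lemma}\label{lem:dilation}
Let $X,B\in\R^{m\times r}$, $Y\in\R^{n\times r}$ and $A\in\R^{r\times n}$. For small $\alpha>0$ there is a matrix $R(\alpha)$ of rank at most $r$ with
\[R(\alpha)=XY^T+\alpha(XA+BY^T)+O(\alpha^2).\]
\end{lemma}

\begin{proof}
Take $C=2\alpha\begin{pmatrix}B^T&A\end{pmatrix}$. Both square roots in $M(C)$ are $I+O(\alpha^2)$, so
\[
\Pi=\tfrac12(I+M(C))=\begin{pmatrix}I_r&\alpha B^T&\alpha A\\ \alpha B&0&0\\ \alpha A^T&0&0\end{pmatrix}+O(\alpha^2).
\]
Now put $R(\alpha)=\begin{pmatrix}X&I_m&0\end{pmatrix}\Pi\begin{pmatrix}Y&0&I_n\end{pmatrix}^T$.
\end{proof}

The product $(X+\alpha B)(Y^T+\alpha A)$ has the same expansion and would serve equally well. What matters is that the first-order term is free: it may have rank $2r$, but it costs nothing.

\begin{corollary}\label{cor:merge}
In the setting of Lemma~\ref{lem:dilation}, suppose that $XY^T$ and $Z=XA+BY^T$ both conform to $S$, and that each row of $Z$ has at most $t$ zero entries. Then $\mr(S)\le r+t$.
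\end{corollary}

\begin{proof}
By interpolation, there is a matrix $W$ that equals $S$ wherever $Z$ vanishes, and whose rows are the values on $[n]$ of polynomials of degree less than $t$. Thus $\rank W\le t$. Consider $R(\alpha)+\alpha^{3/2}W$ for small $\alpha>0$. The sign of each entry is that of the first nonzero term among the corresponding entries of $XY^T$, $Z$ and $W$. So this matrix realises~$S$.
\end{proof}

The term $BY^T$ will be supplied by Lemma~\ref{lem:changes}. The term $XA$ will take care of some of the entries, leaving fewer sign changes for $BY^T$. For this it must be large with the correct sign on those entries, and small on all the others.

\begin{definition}\label{def:scheme}
A \emph{$(g,h)$-scheme} $\cL$ is a collection of $h\ge1$ lists, each a nonempty sequence of distinct elements of $[g]$. Given $\sigma\in\{1,-1\}^g$, an index $a\in[g]$ is \emph{covered} in $\sigma$ if some list contains $a$ and $\sigma$ is constant on the initial segment of that list ending at $a$. We define
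\[\theta(\cL)=\max_{a\in[g]}\ \max_{0\le p\le1}\ \Pr(a\text{ is not covered in }\sigma),\]
where the entries of $\sigma$ are independent and each equals $1$ with probability~$p$.
\end{definition}

For $\omega\ge1$, associate the vector $\sum_{t=1}^s\omega^{-2t}e_{a_t}$ with the list $(a_1,\dots,a_s)$. Let $U_\omega$ be the $g\times h$ matrix whose columns are the vectors associated with the lists of $\cL$.

\begin{lemma}\label{lem:cover}
For every $\sigma\in\{1,-1\}^g$ there is a vector $u$ in the column space of $U_\omega$ such that $\sigma_au_a\ge\omega-h/\omega$ if $a$ is covered in $\sigma$, and $|u_a|\le h/\omega$ otherwise.
\end{lemma}

\begin{proof}
For each list $(a_1,\dots,a_s)$, let $\lambda$ be the length of its longest initial segment on which $\sigma$ is constant, and multiply its vector by $\sigma_{a_1}\omega^{2\lambda+1}$. On that segment, the result has the sign of $\sigma$ and modulus at least $\omega$. Elsewhere it has modulus at most $1/\omega$. Let $u$ be the sum of these $h$ vectors.
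\end{proof}

\section{Patterns with $m=O(n)$}\label{sec:upper}

In this section we show that every scheme yields an upper bound, and then we examine two particular schemes.

\begin{theorem}\label{thm:scheme}
Let $\cL$ be a $(g,h)$-scheme and let $K\ge1$. Then, uniformly for $n\le m\le Kn$,
\[d(m,n)\le\max\left\{\frac hg\,m,\ \frac{\theta(\cL)}2\,n\right\}+o(n).\]
\end{theorem}

Until the end of the proof we fix $\cL$, $K$ and $\eps\in(0,1)$, and we write $\theta=\theta(\cL)$. Let $S$ be an $m\times n$ sign pattern with $n\le m\le Kn$. Implied constants may depend on $\cL$, $K$ and $\eps$, but not on $S$, $m$ or $n$.

\subsection{Groups of rows}

For a sequence $G=(i_1,\dots,i_g)$ of distinct rows and $a\in[g]$, let
\[J(G,a)=\{j\in[n]\colon a\text{ is not covered in }(s_{i_1j},\dots,s_{i_gj})\}.\]
We call $G$ a \emph{group} if $|J(G,a)|\le(\theta+\eps)n$ for every $a\in[g]$. The sets $J(G,a)$ are unaffected by changing the signs of columns, so the groups are unaffected by sign changes and permutations of columns.

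Although $\theta$ was defined using independent signs, groups can be found in every pattern. The proof is a finite version of the argument that spreadable sequences are mixtures of independent ones~\cite{RN}.

\begin{lemma}\label{lem:ramsey}
There is an integer $L=L(\cL,\eps)$ such that any $L$ rows of $S$ contain a group.
\end{lemma}

\begin{proof}
Choose an integer $q$ with $\frac g2\sqrt{6/q}\le\eps$, and use the inner product $\langle x,y\rangle=x^Ty/n$ on $\R^n$. Suppose that we have $L$ rows containing no group. Colour each pair of rows $x,y$ by $\lfloor q\langle x,y\rangle\rfloor$. Colour each increasing $g$-tuple $G$ by an index $a$ with $|J(G,a)|>(\theta+\eps)n$. The numbers of colours do not depend on $S$. If $L$ is large enough, then two applications of Ramsey's theorem give $gq$ rows on which both colourings are constant. Let $a$ be the common colour of the $g$-tuples, and let $[\gamma,\gamma+1/q]$ contain all the inner products of distinct rows among these.

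Split the $gq$ rows into consecutive sets $I_1,\dots,I_g$ of size $q$, and let $y_t$ be the average of the rows in $I_t$. Then $\langle y_t,y_t\rangle\le\gamma+3/q$ and $\langle y_t,y_{t'}\rangle\ge\gamma$ for $t\ne t'$. Hence
\begin{equation}\label{eq:close}
\langle y_t-y_1,\,y_t-y_1\rangle\le 6/q\qquad(1\le t\le g).
\end{equation}
Choose $i_t\in I_t$ and $j\in[n]$ uniformly and independently, and let $\sigma=(s_{i_1j},\dots,s_{i_gj})$. By the choice of $a$, the probability that $a$ is not covered in $\sigma$ exceeds $\theta+\eps$.

On the other hand, given $j$, the entries of $\sigma$ are independent with means $y_1(j),\dots,y_g(j)$. Their joint law is within total variation distance $\frac12\sum_t|y_t(j)-y_1(j)|$ of the law of independent signs with common mean $y_1(j)$. Averaging over $j$ and using~\eqref{eq:close} and the Cauchy--Schwarz inequality, we find that the same probability is at most $\theta+\frac g2\sqrt{6/q}\le\theta+\eps$. This is a contradiction.
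\end{proof}

\subsection{Blocks of columns}

Put
\[k=\lceil\eps^{-3}\rceil,\qquad \ell=\lfloor(\theta/2+2\eps)k\rfloor+1,\qquad b=\lfloor n/k\rfloor.\]
Divide the first $bk$ columns into consecutive \emph{blocks} $C_1,\dots,C_b$ of size $k$. A block $C$ is \emph{good} for a group $G=(i_1,\dots,i_g)$ if, for every $a\in[g]$, the sequence $(s_{i_aj})_{j\in J(G,a)\cap C}$ has fewer than $\ell$ sign changes. Otherwise $C$ is \emph{bad} for $G$.

\begin{lemma}\label{lem:blocks}
If $n$ is large enough, then the columns of $S$ can be permuted and multiplied by signs so that every group has at most $2g\eps n/k$ bad blocks.
\end{lemma}

\begin{proof}
Permute the columns uniformly at random, and multiply them by independent uniform signs. Fix a group $G$ and an index $a$. For a block $C$, let $\nu=|J(G,a)\cap C|$, and let $\xi$ be the number of sign changes of row $i_a$ along $J(G,a)\cap C$.

The variable $\nu$ is hypergeometric, with mean at most $(\theta+\eps)k$ and variance at most $k/4$. Given $\nu$, the variable $\xi$ is binomial with parameters $\max\{\nu-1,0\}$ and $\frac12$. So $\xi$ has mean at most $(\theta/2+\eps)k$ and variance at most $k/4+k/16\le k$. By Chebyshev's inequality,
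\[\Pr(\xi\ge\ell)\le\frac1{\eps^2k}\le\eps.\]

Let $\Xi$ be the number of blocks with $\xi\ge\ell$, so that $\mathbb E\,\Xi\le\eps n/k$. Reveal, one position at a time, the column placed there and its sign. Two outcomes of a step can be coupled by a transposition and a sign change, which together affect at most two blocks. The resulting martingale for $\Xi$ thus has differences at most $2$, and Azuma's inequality gives
\[\Pr(\Xi>2\eps n/k)\le\exp\left(-\frac{\eps^2n}{8k^2}\right).\]
There are at most $g(Kn)^g$ pairs $(G,a)$, so for large $n$ some outcome has $\Xi\le2\eps n/k$ for all of them. Summing over $a$ completes the proof.
\end{proof}

\subsection{Assembling the matrix}

To apply Corollary~\ref{cor:merge}, we need $XY^T$ to conform to $S$. We will arrange for it to be block diagonal, with diagonal blocks placed on submatrices of $S$ of rank one.

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
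Let $n$ be large, and arrange the columns as in Lemma~\ref{lem:blocks}. Put $w=\lceil mk/(ng)\rceil=O(1)$.

We choose disjoint sets of rows $R_1,\dots,R_b$ in turn. Suppose that at least $2^k(L+wg)$ rows are unused at step $c$. Then at least $L+wg$ of them have the same restriction $\eta_c\in\{1,-1\}^k$ to the block $C_c$. By Lemma~\ref{lem:ramsey}, we can select $w$ disjoint groups from these, and we let $R_c$ be their union. If fewer than $2^k(L+wg)$ rows are unused, we put $R_c=\emptyset$ and $\eta_c=\one$.

Since $bwg\ge(n/k-1)mk/n\ge m-Kk$, in either case only $O(1)$ rows are unused at the end. Delete these rows, and the fewer than $k$ columns lying in no block. Call the remaining pattern $S'$, so that $\mr(S)\le\mr(S')+O(1)$. From now on, ``group'' refers to one of the selected groups. They partition the rows of $S'$.

Let $r_0=1+\max\{wh,\ell\}$, and let $\omega\ge1$ and $\delta>0$ be parameters to be chosen below. Let $P$ be the $k\times\ell$ matrix with entries $j^e$, for $1\le j\le k$ and $0\le e<\ell$. Define matrices with $r_0$ columns by
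\[
X_c=\begin{pmatrix}\one&U_\omega\oplus\dots\oplus U_\omega&0\end{pmatrix}
\qquad\text{and}\qquad
Y_c=\begin{pmatrix}\eta_c&\delta P&0\end{pmatrix}.
\]
The rows of $X_c$ are indexed by $R_c$, with one copy of $U_\omega$ for each of its groups; if $R_c$ is empty, then $X_c$ has no rows. The rows of $Y_c$ are indexed by $C_c$. Put $X=\bigoplus_cX_c$ and $Y=\bigoplus_cY_c$.

The submatrix of $S'$ on $R_c\times C_c$ is $\one\eta_c^T$, and $X_cY_c^T=\one\eta_c^T+O(\delta)$, uniformly in $\omega\ge1$. We fix $\delta$ so small that $X_cY_c^T$ realises this submatrix for every $c$. Then $XY^T$ conforms to $S'$.

Next we define matrices $Z_1$ and $Z_2$ on each submatrix $G\times C$, where $G=(i_1,\dots,i_g)$ is a group and $C$ is a block. If $C$ is bad for $G$, both are zero there. If $C$ is good for $G$, we proceed as follows.
\begin{itemize}
\item Row $i_a$ of $Z_2$ on $C$ is a vector in the column space of $P$ that has the signs of $S'$ on $J(G,a)\cap C$. Such a vector exists by Lemma~\ref{lem:changes}.
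\item Column $j\in C$ of $Z_1$ on $G$ is the vector given by Lemma~\ref{lem:cover} for $\sigma=(s_{i_1j},\dots,s_{i_gj})$.
\end{itemize}
By construction, $Z_1=XA$ and $Z_2=BY^T$ for some matrices $A$ and $B$.

The matrix $Z_2$ does not depend on $\omega$, so we may now choose $\omega$ to be large. Suppose that $C$ is good for $G$, and let $j\in C$. If $j\in J(G,a)$, then the $(i_a,j)$ entry of $Z_2$ has the correct sign, while that of $Z_1$ has modulus at most $h/\omega$. If $j\notin J(G,a)$, then the entry of $Z_1$ has the correct sign and modulus at least $\omega-h/\omega$. Thus, for large $\omega$, the matrix $Z=Z_1+Z_2$ realises $S'$ on every good submatrix $G\times C$, and it vanishes on every bad one.

It follows that $Z$ conforms to $S'$. By Lemma~\ref{lem:blocks}, it has at most $2g\eps n$ zeros in each row. Corollary~\ref{cor:merge} now gives
\begin{align*}
\mr(S)&\le br_0+2g\eps n+O(1)\\
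&\le\max\left\{\frac hg\,m,\ \frac\theta2\,n\right\}+2\eps n+\frac{(h+1)n}k+2g\eps n+O(1).
\end{align*}
Since $1/k\le\eps$ and $\eps$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Two schemes}

A single list is already enough to improve on~\eqref{eq:AFR} whenever $m/n$ is bounded.

\begin{proposition}\label{prop:bounded}
Let $K\ge1$. For $n\le m\le Kn$, we have
\[d(m,n)\le\left(\tfrac12-2^{-\lceil3K\rceil}+o(1)\right)n.\]
\end{proposition}

\begin{proof}
Let $g=\lceil3K\rceil\ge3$, and let $\cL$ consist of the list $(1,\dots,g)$. Every index is covered when $\sigma$ is constant, which has probability $p^g+(1-p)^g\ge2^{1-g}$. Hence $\theta(\cL)/2\le\frac12-2^{-g}$. Also $m/g\le n/3\le(\frac12-2^{-g})n$, so Theorem~\ref{thm:scheme} gives the result.
\end{proof}

For square patterns this gives the constant $3/8$. The loss comes from the last index of the list $(1,2,3)$, which is covered too rarely. We remedy this by letting two such lists share their last indices.

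\begin{proposition}\label{prop:third}
We have $d(n,n)\le(\frac13+o(1))n$.
\end{proposition}

\begin{proof}
Let $\cL$ be the $(6,2)$-scheme with lists $(1,2,3,6)$ and $(4,5,6,3)$. Write $\pi_t=p^t+(1-p)^t$. The indices $1$ and $4$ are always covered. Each of $2$ and $5$ is covered with probability $\pi_2\ge\frac12$. The index $3$ is covered exactly when
\[\sigma_1=\sigma_2=\sigma_3\qquad\text{or}\qquad\sigma_3=\sigma_4=\sigma_5=\sigma_6.\]
Both conditions hold exactly when $\sigma$ is constant. So $3$, and by symmetry $6$, is covered with probability $\pi_3+\pi_4-\pi_6$. With $x=p(1-p)\in[0,\frac14]$, we have
\[\pi_3=1-3x,\qquad\pi_4=1-4x+2x^2,\qquad\pi_6=1-6x+9x^2-2x^3.\]
Therefore $\pi_3+\pi_4-\pi_6=1-x-7x^2+2x^3$. This is decreasing on $[0,\frac14]$, and it equals $\frac{11}{32}$ at $x=\frac14$. Hence $\theta(\cL)=\frac{21}{32}$, and Theorem~\ref{thm:scheme} gives
\[d(n,n)\le\max\left\{\tfrac13,\tfrac{21}{64}\right\}n+o(n)=\tfrac13n+o(n).\qedhere\]
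\end{proof}

\section{Patterns of small minimum rank}\label{sec:count}

We now turn to lower bounds, which we obtain by counting, as in~\cite{AFR}. Following Warren~\cite{War}, we perturb the hypersurfaces on which the entries vanish and sum over their intersections. For our purposes the count must be accurate up to a factor $2^{o(mn)}$ when $m/n\to\infty$. We achieve this by exploiting the fact that the entries of $XY^T$ are linear in $X$.

\begin{lemma}\label{lem:count}
Let $r\ge1$ and $N=r(m+n)$. The number of $m\times n$ sign patterns $S$ with $\mr(S)\le r$ is at most
\[\sum_{t=0}^N\binom{mn}t\min\left\{2^{rn}\binom{2N}{rn},\ \binom Nt\binom N{rn}\right\}.\]
\end{lemma}

\begin{proof}
Write a point of $\R^N$ as $z=(x_1,\dots,x_m,y_1,\dots,y_n)$, with $x_i,y_j\in\R^r$. For each pattern $S$ with $\mr(S)\le r$, fix a point $z_S$ at which $s_{ij}x_i^Ty_j>0$ for all $i,j$. For $e=(i,j)$, let
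\[f_e(z)=x_i^Ty_j-\beta_e,\]
where the constants $\beta_e$ are so small that $s_ef_e(z_S)>0$ for all $S$ and $e$. By Sard's theorem, we may choose them so that, for every set $E$ of positions, the gradients $\nabla f_e$ with $e\in E$ are linearly independent at each point of
\[V_E=\{z\colon f_e(z)=0\text{ for all }e\in E\}.\]
Thus $V_E$ is either empty or a manifold of dimension $N-|E|\ge0$.

For each nonempty $V_E$, consider the map between $N$-dimensional manifolds
\[\Phi_E\colon V_E\times\R^E\to\R^N,\qquad\Phi_E(z,\lambda)=z-\sum_{e\in E}\lambda_e\nabla f_e(z).\]
By Sard's theorem again, there is a point $z^0\in\R^N$ that is a regular value of every $\Phi_E$, and is not the image of any $(z,\lambda)$ in which some $\lambda_e$ is zero.

Given $S$, let $z$ be a point nearest to $z^0$ in the nonempty closed set $\{z\colon s_ef_e(z)\ge0\text{ for all }e\}$. Let $E=\{e\colon f_e(z)=0\}$. The gradients of the active constraints are independent, so the Lagrange multiplier rule gives $\lambda\in\R^E$ with $\Phi_E(z,\lambda)=z^0$ and $s_e\lambda_e\ge0$ for all $e\in E$. No $\lambda_e$ is zero. Hence the triple $(E,z,\lambda)$ determines $S$: the entry $s_e$ is the sign of $\lambda_e$ for $e\in E$, and the sign of $f_e(z)$ otherwise.

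It remains to bound the size of $\Phi_E^{-1}(z^0)$ for $|E|=t\le N$. Its points are the real solutions of the following $N+t$ equations in $N+t$ unknowns:
\begin{align}
x_i-x_i^0&=\sum_{j\colon(i,j)\in E}\lambda_{ij}y_j&&(i\in[m]),\label{eq:x}\\
y_j-y_j^0&=\sum_{i\colon(i,j)\in E}\lambda_{ij}x_i&&(j\in[n]),\label{eq:y}\\
x_i^Ty_j&=\beta_{ij}&&((i,j)\in E).\label{eq:f}
\end{align}
At a real solution, a vector in the kernel of the Jacobian is tangent to $V_E\times\R^E$ and is annihilated by the derivative of $\Phi_E$. It is therefore zero, since $z^0$ is a regular value. So every real solution is an isolated complex solution, and we can apply Theorem~\ref{thm:bezout} in two ways.

First divide the unknowns into the sets $y$ and $(x,\lambda)$, of sizes $rn$ and $rm+t$. The $rm+t$ equations in~\eqref{eq:x} and~\eqref{eq:f} have degrees at most $(1,1)$, and the $rn$ equations in~\eqref{eq:y} have degrees at most $(1,2)$. The coefficient of $\xi_1^{rn}\xi_2^{rm+t}$ in $(\xi_1+\xi_2)^{rm+t}(\xi_1+2\xi_2)^{rn}$ is at most $2^{rn}\binom{N+t}{rn}\le2^{rn}\binom{2N}{rn}$.

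Next divide them into the sets $y$, $x$ and $\lambda$. The equations in~\eqref{eq:x} and~\eqref{eq:y} have degrees at most $(1,1,1)$, and those in~\eqref{eq:f} have degrees $(1,1,0)$. The coefficient of $\xi_1^{rn}\xi_2^{rm}\xi_3^t$ in $(\xi_1+\xi_2+\xi_3)^N(\xi_1+\xi_2)^t$ is $\binom Nt\binom N{rn}$.

Summing over $E$ finishes the proof.
\end{proof}

The first estimate in the minimum is suited to large $m/n$, and the second to square patterns.

\begin{proposition}\label{prop:tall}
If $m\ge n$ and $K=m/n$, then
\[d(m,n)>\left(\frac12-\sqrt{\frac{\log(22K)}K}\right)n.\]
\end{proposition}

\begin{proof}
Let $\Delta=\sqrt{\log(22K)/K}$ and $r=\lfloor(\frac12-\Delta)n\rfloor$. We may assume that $r\ge1$. Since $\Delta\ge3/(2K)$, the number $N=r(m+n)$ satisfies
\[\frac N{mn}\le\frac12-\Delta+\frac1{2K}\le\frac12-\frac23\Delta.\]
Hoeffding's inequality then gives
\[\sum_{t=0}^N\binom{mn}t\le2^{mn}\exp\left(-\tfrac89\Delta^2mn\right).\]
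Moreover, $N/(rn)=K+1$ and $rn\le mn/(2K)$, so
\[2^{rn}\binom{2N}{rn}\le\bigl(4e(K+1)\bigr)^{rn}\le(22K)^{rn}\le\exp\left(\tfrac12\Delta^2mn\right).\]
By Lemma~\ref{lem:count}, the proportion of patterns with $\mr(S)\le r$ is at most $\exp(-\frac7{18}\Delta^2mn)<1$. Hence $d(m,n)\ge r+1$.
\end{proof}

\begin{proposition}\label{prop:tenth}
For every $n$, we have $d(n,n)>n/10$.
\end{proposition}

\begin{proof}
Let $r=\lfloor n/10\rfloor$, and again assume that $r\ge1$. Then $N=2rn\le n^2/5$. By Lemma~\ref{lem:count} and Vandermonde's identity, the number of patterns with $\mr(S)\le r$ is at most
\[2^N\binom{n^2+N}N\le2^N5^N\left(\tfrac65\right)^{n^2+N}=12^N\left(\tfrac65\right)^{n^2}\le\left(12\left(\tfrac65\right)^5\right)^{n^2/5}.\]
Since $12(6/5)^5<30<2^5$, this is less than $2^{n^2}$.
\end{proof}

\section{On the Question}\label{sec:question}

We can now put the two sides together. Theorem~\ref{thm:square} is the combination of Propositions~\ref{prop:third} and~\ref{prop:tenth}.

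\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If $m/n\to\infty$, then Proposition~\ref{prop:tall} gives $d(m,n)\ge(\frac12-o(1))n$, and~\eqref{eq:AFR} is the matching upper bound. Otherwise, there is a constant $K$ with $m\le Kn$ for infinitely many $n$. By Proposition~\ref{prop:bounded}, we then have $\liminf d(m,n)/n\le\frac12-2^{-\lceil3K\rceil}<\frac12$.
\end{proof}

The original motivation in~\cite{AFR} was communication complexity. Let $F$ be a function from $\{0,1\}^k\times\{0,1\}^k$ to $\{1,-1\}$. In a one-way unbounded-error protocol for $F$, Alice knows $i$ and sends a message of fixed length to Bob, who knows $j$. Each may use private randomness, and Bob must output $F(i,j)$ with probability greater than $\frac12$. Sending $i$ takes $k$ bits, and the bound~\eqref{eq:AFR} is just too weak to show that a bit can always be saved. The passage between protocols and ranks in the next proof is known~\cite{PS,INRY}.

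\begin{corollary}\label{cor:comm}
For all large $k$, every $F$ has a one-way unbounded-error protocol using $k-1$ bits, and some $F$ requires at least $k-3$ bits.
\end{corollary}

\begin{proof}
Regard $F$ as a sign pattern of order $2^k$, and let $M=2^{k-1}$. By Theorem~\ref{thm:square}, $\mr(F)\le M-1$ for large $k$. So there are vectors $x_i,y_j$ in the hyperplane $\one^\perp\subseteq\R^M$ with $F(i,j)\,x_i^Ty_j>0$. For a small $\delta>0$, Alice sends $s\in[M]$ with probability $1/M+\delta x_i(s)$, and Bob outputs $1$ with probability $\frac12+\delta y_j(s)$. Overall, he outputs $1$ with probability $\frac12+\delta^2x_i^Ty_j$, as required.

Conversely, given a protocol with $M'$ possible messages, the probabilities of the output $1$, minus $\frac12$, form a matrix of rank at most $M'$ realising $F$. By Theorem~\ref{thm:square}, some $F$ needs $M'>2^k/10>2^{k-4}$.
\end{proof}

\begin{remark}
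The proofs of Propositions~\ref{prop:tall} and~\ref{prop:tenth} show that their lower bounds hold for all but an exponentially small proportion of patterns. The upper bounds hold for every pattern. Consequently, Theorems~\ref{thm:threshold} and~\ref{thm:square} also describe the minimum rank of a uniformly random pattern, with probability tending to one.
\end{remark}

\begin{remark}
We end with some problems that our arguments leave open.
\begin{enumerate}
\item Does $d(n,n)/n$ converge, and if so, to what limit? We do not expect $\frac13$ to be optimal. For $m=n$, the matrices $XA+BY^T$ in Lemma~\ref{lem:dilation} form a space of dimension at most $r(2n-r)$, which reaches $n^2/2$ at $r=(1-1/\sqrt2)n$. This suggests $1-1/\sqrt2\approx0.293$ as a target for the present method, but we have not proved such a bound.
\item For large fixed $K$, Propositions~\ref{prop:bounded} and~\ref{prop:tall} place $\frac12-d(Kn,n)/n$ asymptotically between $2^{-O(K)}$ and $O(\sqrt{\log K/K})$. What is its true order?
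\item The use of Ramsey's theorem makes the error term in Proposition~\ref{prop:third} decay very slowly. Is there a proof with a polynomial saving in the error term?
\end{enumerate}
\end{remark}

\end{document}
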